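\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\cbeta}{{\cal B}}
\newcommand{\Li}{{\rm Li}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}

\begin{document}
\title{Classification of phase transitions by half-plane sums of Fisher zeros, with exact asymptotics for Bose-Einstein condensates in power law traps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We present a classification scheme for phase transitions in finite systems based on power sums over the Fisher zeros in the upper half-plane. It needs no assumption on the arrangement of the zeros. We prove that it recovers the exponent and amplitudes of the transition, and that it characterizes the smoothness of the free energy. We apply it to ideal Bose gases with density of states $E^{d-1}$ for all $d>1$. For $d\ge2$ we also find the large-$N$ limit of the classification parameter $\alpha$ used by M\"ulken, Borrmann, Harting and Stamerjohanns. The limit does not depend on $d$. It is the first order value $0$ for a continuous spectrum and the third order value $1.211\ldots$ for a discrete one. For a continuous spectrum with $d>2$, the bulk behavior appears only beyond the first $O(\ln N)$ zeros. A different combination of the first three zeros gives the jump of the specific heat.
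\end{abstract}
\maketitle

\section{Introduction}

Bose-Einstein condensation was predicted as a property of the infinite ideal gas~\cite{Bose}. The trapped clouds in which it has been observed since 1995~\cite{Anderson} hold a finite number $N$ of atoms, and their thermodynamic functions are analytic at every temperature. The order of the transition must then be inferred from some other quantity. A natural candidate is the set of Fisher zeros, the complex zeros of the canonical partition function.

Borrmann, M\"ulken and Harting~\cite{BMH} proposed to read the order from two numbers, $\alpha$ and $\gamma$, formed from the first four zeros. M\"ulken {\sl et al.}~\cite{MBHS} computed these numbers for up to a few hundred ideal bosons with density of states $E^{d-1}$. They reported a third order transition for $d=2$, second order transitions for $d\ge3$, and a third order transition for the three-dimensional oscillator with discrete levels. They left open whether the two third order cases become second order as $N\to\infty$. The zeros of trapped gases have since been studied numerically~\cite{Dijk,Brange}. Alves {\sl et al.}~\cite{Alves} observed that the scheme misses the weak first order transition of the five-state Potts model on accessible lattices. We know of no proof that this scheme, or one of its successors, gives the right order for general systems.

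In this paper we construct a scheme for which such a proof is possible, including a finite-size error bound. We then determine what the earlier parameters measure for the Bose gas. This settles both open cases and shows that $\alpha$ is not fixed by the thermodynamics.

The scheme and its proof are given in Sec.~\ref{scheme}. In Sec.~\ref{traps} we apply it to power law traps and locate the individual zeros, first for a continuous density of states and then for discrete levels.

\section{Classification scheme}\label{scheme}

Yang and Lee traced phase transitions to zeros of the partition function~\cite{YL}, and Fisher carried this idea over to complex temperature~\cite{Fisher}. Grossmann and Rosenhauer~\cite{GR}, Abe and Suzuki~\cite{Abe} related a line of zeros with density $\tau^\alpha$ to a free energy singularity with exponent $\alpha+1$. Janke and Kenna turned the cumulative density into a finite-size method~\cite{JK}, which was extended to two-dimensional distributions of zeros and to higher orders~\cite{JJK}. These approaches start from an assumed form of the distribution.

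We consider any sequence of partition functions
\begin{equation}
Z_N(\cbeta)=\int e^{-\cbeta E}\,\Omega_N({\rm d}E),\qquad \Omega_N\ge0,\qquad \cbeta=\beta+i\tau .
\end{equation}
We put $z=\cbeta/\beta_c-1$, where the reference point $\beta_c>0$ may depend on $N$. For real $z=x$ let $f_N(x)=N^{-1}\ln Z_N$. Our only assumption is that a thermodynamic limit exists: for some $0<R<1/4$,
\begin{equation}\label{assume}
|f_N|\le M\quad\text{and}\quad f_N\to f\qquad\text{on }[-4R,4R].
\end{equation}
Since the $f_N$ are convex, $\delta_N=\max_{|x|\le R}|f_N-f|$ tends to zero. Let $z_k=(\beta_k+i\tau_k)/\beta_c-1$ be the zeros with $\tau_k>0$ and $|z_k|<2R$, counted with multiplicity.

When the zeros form a single chain we number them along it and set
\begin{equation}\label{old}
\phi_k=\frac12\left(\frac1{|z_k-z_{k-1}|}+\frac1{|z_{k+1}-z_k|}\right),\qquad
\alpha_k=\frac{\ln(\phi_{k+1}/\phi_k)}{\ln(\tau_{k+1}/\tau_k)},\qquad
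\gamma_k=\frac{\beta_{k+1}-\beta_k}{\tau_{k+1}-\tau_k}.
\end{equation}
The parameters of Refs.~\cite{BMH,MBHS} are $\alpha=\alpha_2$ and $\gamma=\gamma_1$. There $\alpha\le0$ is read as first order, $0<\alpha<1$ as second order and $1\le\alpha<2$ as third order.

The density of zeros alone cannot decide the order in general. The function $Z_N=e^{Nz^2}+e^{Nz^2/2}$ belongs to a positive density of states, a sum of two Gaussians. Its zeros $z^2=2\pi i(2k-1)/N$ reach the origin with a density proportional to $|z|$, and yet $f=x^2$ is analytic. We therefore retain the phases of the zeros and define
\begin{equation}\label{W}
W_m(x,\rho)=\frac1N\sum_{\tau_k>0}\frac1{(z_k-x+i\rho)^m}.
\end{equation}
The corresponding sums over both half-planes at $\rho=0$ give the energy cumulants used in Ref.~\cite{Brange}. The restriction to one half-plane lets us move off the real axis, so that $\rho$ sets the resolution at which the transition is examined.

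\begin{theorem}\label{general}
Assume \eqref{assume} and let $m\ge1$ be an integer.

(a) For $|x|\le R/2$ and $0<\rho\le R/2$,
\begin{equation}\label{sumrule}
W_m(x,\rho)=\frac{m}{2\pi i}\int_{-R}^{R}\frac{f(t)\,{\rm d}t}{(t-x+i\rho)^{m+1}}+O\!\left(1+\delta_N\rho^{-m}\right).
\end{equation}
The implied constant depends only on $m$, $M$ and $R$.

(b) Suppose that
\begin{equation}\label{sing}
f(t)=T(t)+[A_\pm+o(1)]\,|t|^p\lambda(|t|)\qquad(t\to\pm0),
\end{equation}
where $T$ is a polynomial, $0<p<m$ and $\lambda(r)=|\ln r|^b$. Put $A=A_+-e^{-i\pi p}A_-$. Let $N\to\infty$ and $\rho\to0$ with $\delta_N=o(\rho^p\lambda(\rho))$. Then
\begin{equation}\label{AN}
A_N:=\frac{2\pi i\,\Gamma(m)}{\Gamma(p+1)\Gamma(m-p)}\,\frac{(i\rho)^{m-p}}{\lambda(\rho)}\,W_m(0,\rho)\to A .
\end{equation}
If $A\ne0$, then also
\begin{equation}\label{pN}
p_N:=m-im\rho\,\frac{W_{m+1}(0,\rho)}{W_m(0,\rho)}\to p .
\end{equation}

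(c) Let $0<p<m$ with $p$ not an integer. Then $f$ is of H\"older class $C^p$ near $0$ if and only if $\limsup_{N\to\infty}|W_m(x,\rho)|=O(\rho^{p-m})$ uniformly for small $x$ and $\rho$.
\end{theorem}

\begin{proof}
(a) Positivity gives $|Z_N|\le e^{NM}$ for $|z|\le4R$, and $Z_N\ge e^{-NM}$ at $z=0$. By Jensen's formula there are at most $2NM/\ln2$ zeros in $|z|<2R$. None of them is real. Write
\[
Z_N=e^{NH(z)}\prod_k(z-z_k)(z-z_k^*),
\]
with $H$ analytic in $|z|<2R$ and real on the real axis. Each linear factor has modulus at least $2R$ on $|z|=4R$ and at most $2R$ at $z=0$. The maximum principle for $e^{NH}$ therefore gives $\re H\le H(0)+2M$ and $H(0)=O(1)$. By the Borel-Carath\'eodory inequality, $H=O(1)$ on $|z|\le R$.

Let $\omega=x-i\rho$. For each zero,
\begin{equation}\label{residue}
\frac m{2\pi i}\int_{-\infty}^{\infty}\frac{\ln(t-z_k)+\ln(t-z_k^*)}{(t-\omega)^{m+1}}\,{\rm d}t=\frac1{(z_k-\omega)^m}.
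\end{equation}
Indeed, the second logarithm contributes nothing when the contour is closed upwards. The first gives the residue at $\omega$ when it is closed downwards. The range $|t|>R$ contributes $O(1)$ to \eqref{residue}, uniformly in $z_k$. Summing over the $O(N)$ zeros and dividing by $N$, we obtain
\[
W_m=\frac m{2\pi i}\int_{-R}^R\frac{f_N(t)-H(t)}{(t-\omega)^{m+1}}\,{\rm d}t+O(1).
\]
The integral of $H$ can be moved to the upper semicircle $|t|=R$, where it is $O(1)$. Replacing $f_N$ by $f$ costs $O(\delta_N\rho^{-m})$.

(b) The polynomial $T$ contributes $O(1)$ to \eqref{sumrule}, by the same deformation. In the remainder we substitute $t=\pm\rho s$. For $\rho s\le R$ and any $\eta>0$ we have $\lambda(\rho s)/\lambda(\rho)=O(s^\eta+s^{-\eta})$, so dominated convergence applies. The limiting integrals are
\[
\int_0^\infty\frac{s^p\,{\rm d}s}{(s+i)^{m+1}}
=-e^{i\pi p}\int_0^\infty\frac{s^p\,{\rm d}s}{(-s+i)^{m+1}}
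=i^{p-m}\,\frac{\Gamma(p+1)\Gamma(m-p)}{\Gamma(m+1)} .
\]
The error in \eqref{sumrule} is $o(\rho^{p-m}\lambda(\rho))$, which proves \eqref{AN}. Dividing the results for $m+1$ and $m$ gives \eqref{pN}.

(c) Let $K(\omega)=(2\pi i)^{-1}\int_{-R}^Rf(t)(t-\omega)^{-1}{\rm d}t$. By (a), the stated condition is equivalent to $K^{(m)}(x-i\rho)=O(\rho^{p-m})$. If $f\in C^p$, this bound follows on subtracting the Taylor polynomial of $f$ at $x$, which again contributes $O(1)$.

Conversely, let $n=\lfloor p\rfloor$. Integration of the bound in $\rho$ gives $K^{(n+1)}=O(\rho^{p-n-1})$. An analytic function whose derivative is $O(\rho^{\mu-1})$, with $0<\mu<1$, is $\mu$-H\"older up to the boundary (Hardy and Littlewood, see Theorem 5.1 of Ref.~\cite{Duren}). Hence $K$ is $C^p$ up to the real axis, and so is $f(x)=-2\,\re K(x-i0)$.
\end{proof}

The classification parameters are thus $p_N$ and $A_N$. At an Ehrenfest transition of order $p$, the number $p!\,A$ is the jump of $f^{(p)}$. For non-integer $p$, the complex number $A$ determines both critical amplitudes. The choice $\rho=\delta_N^{1/m}$ is admissible for every $p<m$, and any positive null sequence that bounds $\delta_N$ may be used in its place. Part (c) applies even when no expansion \eqref{sing} exists. In the Gaussian example the two rays in the upper half-plane cancel in \eqref{W} to leading order, as they should.

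The integral in \eqref{sumrule} is a Cauchy wavelet transform, whose connection with regularity is classical~\cite{HT}. The point of Theorem~\ref{general} is that the zeros of one finite system supply this transform.

We shall also use a quantity that involves only three zeros. Where two phases compete, the zeros are the points at which the logarithm $\Theta$ of the ratio of their weights advances in steps of $2\pi i$~\cite{Biskup}. The second divided difference of $2\Theta/N$ at the first three zeros is
\begin{equation}\label{J}
J=\frac{4\pi i}{N(z_3-z_1)}\left(\frac1{z_3-z_2}-\frac1{z_2-z_1}\right).
\end{equation}
This suggests $J$ as an estimate of the jump of the specific heat per particle. We justify it below for the Bose gas.

\section{BEC in power law traps}\label{traps}

We treat two ideal gases with $d>1$, in units with $k_{\rm B}=1$. The {\sl continuous} model has the one-particle density of states $E^{d-1}$, as in Ref.~\cite{MBHS}. The {\sl discrete} model has arbitrary levels $0=\epsilon_0<\epsilon_1\le\epsilon_2\le\dots$ whose counting function is asymptotic to $E^d/d$. After a choice of the energy unit and zero, this includes every $d$-dimensional harmonic trap. For both models we put
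\begin{equation}
\beta_c=\left(\frac{\Gamma(d)\zeta(d)}{N}\right)^{1/d},\qquad
w=\frac{(1+z)^{-d}}{\zeta(d)},\qquad q=1-\zeta(d)w=dz+O(z^2).
\end{equation}
They share the familiar limit~\cite{Bagnato}
\begin{equation}\label{bulk}
f(x)=\min_{s\ge0}\left[s+w\,\Li_{d+1}(e^{-s})\right].
\end{equation}
To recall why, let $Z_n^\circ$ be the $n$-particle partition function with the level $\epsilon_0$ removed, so that $Z_n^\circ=Z_n$ in the continuous model. Let $\Xi(s)=\sum_nZ_n^\circ e^{-sn}$. Then $N^{-1}\ln\Xi(s)\to w\,\Li_{d+1}(e^{-s})$ for $s>0$, and for some $c>0$
\begin{equation}\label{sandwich}
cN^{-d}\sum_{n<N}Z_n^\circ\le Z_N\le e^{sN}\Xi(s).
\end{equation}
Here we use $Z_N=\sum_{n\le N}Z_n^\circ$ in the discrete model, and the recursion $Z_N=w\sum_kk^{-d}Z_{N-k}$~\cite{Franke} in the continuous one. For $s$ slightly above the minimizer, $n$ has mean $\sim Nw\Li_d(e^{-s})<N$ and variance $O(N)$. Chebyshev's inequality then matches the two bounds, which gives \eqref{bulk}.

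For $|u|<2\pi$ one has~\cite{DLMF}
\begin{equation}\label{polylog}
\Li_{d+1}(e^u)=\Gamma(-d)(-u)^d+\sum_{n\ge0}\zeta(d+1-n)\frac{u^n}{n!}.
\end{equation}
For integer $d$ the two divergent terms are replaced by $u^d[\sum_{j\le d}j^{-1}-\ln(-u)]/d!$. For $x\ge0$ the minimum in \eqref{bulk} is at $s=0$. For $x<0$ we insert \eqref{polylog} and obtain the form \eqref{sing}, with $A_+=0$ and
\begin{equation}\label{table}
\begin{array}{llll}
1<d<2:\quad& p=d/(d-1),\quad& b=0,\quad& A_-=-(d-1)[\zeta(d)/\Gamma(-d)]^{1/(d-1)},\\[2pt]
d=2:& p=2,& b=-1,& A_-=-2\zeta(2),\\[2pt]
d>2:& p=2,& b=0,& A_-=-d^2\zeta(d)/[2\zeta(d-1)].
\end{array}
\end{equation}
These exponents are known. By Theorem~\ref{general}, {\sl the zeros reproduce every entry of \eqref{table}, in both models and for every $d>1$}. For $d>2$ the specific heat jumps. For $d=2$ it is continuous with infinite slope, so the transition is of third order.

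We now ask what the first few zeros show. From here on $d\ge2$, and
\begin{equation}\label{LD}
L=\frac{d-2}2\ln N,\quad D=\frac{d^2\zeta(d)}{\zeta(d-1)}\quad(d>2),\qquad\qquad
L=\ln\ln N,\quad D=\frac{8\zeta(2)}{\ln N}\quad(d=2).
\end{equation}
In both cases $\lim D$ is the jump of the specific heat per particle.

\begin{theorem}\label{cont}
In the continuous model with $d\ge2$, for small fixed $R$ and large $N$, the zeros $z_k$ are simple. Number them by increasing $\tau_k$.

(a) For fixed $k$,
\begin{equation}\label{first}
\re z_k\sim\sqrt{\frac{2L}{ND}},\qquad \im z_k\sim\frac{\pi(2k-1)}{\sqrt{2LND}} .
\end{equation}
Moreover
\begin{equation}\label{alphalim}
\alpha\sim\frac{4\pi^2}{\ln(5/3)\,L^2},\qquad\gamma\sim\frac\pi L,\qquad J\sim D .
\end{equation}

(b) For any sequence $2\le k=o(N)$, with $\vartheta=\arctan(2\pi k/L)$,
\begin{equation}\label{cross}
\alpha_k=1-\cos\vartheta+o(1),\qquad\gamma_k=\tan(\vartheta/2)+o(1).
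\end{equation}
\end{theorem}

The mechanism is a competition between many short permutation cycles and one long cycle. At real parameters this is Nagaev's crossover from Gaussian fluctuations to a single big jump~\cite{Nagaev}. It is known to produce an apparent discontinuity in zero-range processes~\cite{ZRP}, and zeros of related urn models were studied in Ref.~\cite{urn}. We need a version of it that is analytic in the temperature.

The grand partition function is $\exp[Nw\Li_{d+1}(e^u)]$ at fugacity $e^u$. Hence
\begin{equation}\label{contour}
\hat Z:=e^{-Nw\zeta(d+1)}Z_N=\frac1{2\pi i}\int_{-i\pi}^{i\pi}e^{Ng(u)}{\rm d}u,\qquad
g(u)=w[\Li_{d+1}(e^u)-\zeta(d+1)]-u .
\end{equation}
Let $g_+$ and $g_-$ be the continuations of $g$ from above and from below its cut $u>0$. Let $h(r)=\zeta(d-1)/\zeta(d)$ for $d>2$, and $h(r)=\ln(1/r)/\zeta(2)$ for $d=2$. Equation~\eqref{polylog} gives, as $u,q\to0$,
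\begin{equation}\label{local}
g(0)=0,\qquad g'(0)=-q,\qquad g_\pm''(u)\sim h(|u|),\qquad g_+-g_-=\frac{2\pi i\,w\,u^d}{\Gamma(d+1)} .
\end{equation}
Without an argument, $h$ means $h(|q|)$. For small $q$ with $-\pi/4\le\arg q\le5\pi/4$, Rouch\'e's theorem gives a simple saddle point $u_q\sim q/h$ of $g_+$. We define
\begin{equation}
\Delta(q)=-g_+(u_q)\sim\frac{q^2}{2h},\qquad Y=\frac{N|q|^2}h,\qquad S_0=\frac{e^{-N\Delta}}{\sqrt{2\pi Nh}} .
\end{equation}

\begin{lemma}
As $q\to0$ and $Y\to\infty$, the following hold uniformly.

(i) For $\pi/3\le\arg q\le\pi$, $\hat Z\sim S_0$.

(ii) For $-\pi/6\le\arg q\le\pi/3$, $\hat Z=S+Q$ exactly, where $S$ and $Q$ are analytic in $q$, $S\sim S_0$ and $Q\sim Nw(Nq)^{-d-1}$.

If instead $Y$ stays bounded as $N\to\infty$, then:

(iii) $\hat Z\sim e^{-y^2/2}/\sqrt{2\pi Nh_N}$, where $h_N=h(N^{-1/2})$ and $y=q\sqrt{N/h_N}$ is bounded.
\end{lemma}

\begin{proof}
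Call a direction steep if it is within $2\pi/9$ of the vertical. Fix a small $r_0$. By \eqref{local} and Taylor's formula, on a steep segment $[u_1,u_2]$ in $|u|\le r_0$ each branch satisfies
\begin{equation}\label{steep}
\re[g(u_2)-g(u_1)-g'(u_1)(u_2-u_1)]\le-c\,|u_2-u_1|^2\,h(\max(|u_1|,|u_2|)).
\end{equation}
We also use the elementary bound
\begin{equation}\label{slow}
h(r')\ge c\,h(r)/\ln(e+|t|)\qquad\text{for }r'\le\min\{r_0,r(1+|t|)\}.
\end{equation}

The outer contour consists of the steep arcs of $|u|=r_0$ and the parts $r_0\le|u|\le\pi$ of the imaginary axis. At $q=0$ we have $\re g<0$ on it. This follows from \eqref{steep} on the arcs, and from $\re\Li_{d+1}(e^{it})<\zeta(d+1)$ on the axis. For small $q$ the outer contour therefore contributes $O(e^{-\kappa N})$ with a fixed $\kappa>0$. This is negligible against all the main terms, because $\Delta\to0$.

(i) Replace the segment $[-ir_0,ir_0]$ by the chord through $u_q$ with direction $e^{i\chi}$, $\chi=3\pi/10$, joined to it by arcs. The chord passes to the left of the origin and avoids the cut. Put $u=u_q+e^{i\chi}t/\sqrt{Nh}$. Since $|u_q|\sqrt{Nh}\sim\sqrt Y\to\infty$, we have $N[g(u)-g(u_q)]\to e^{2i\chi}t^2/2$. By \eqref{steep} and \eqref{slow} its real part is at most $-ct^2/\ln(e+|t|)$. Dominated convergence gives $S_0$.

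(ii) Let $a=r_0e^{-3\pi i/10}$. Up to an arc, the inner part of \eqref{contour} is
\[
\frac1{2\pi i}\int_a^{ir_0}e^{Ng_+}{\rm d}u+\frac1{2\pi i}\int_0^a\left(e^{Ng_+}-e^{Ng_-}\right){\rm d}u ,
\]
where the first path runs through $0$. Let $S$ be the first term, and let $Q$ be the second term plus the outer contour. The paths are fixed, so both are analytic in $q$. For $S$ we move the path to the vertical chord through $u_q$ and argue as in (i).

For $Q$ we put $u=v/(Nq)$ on the segment $[0,a]$. Then $|\arg v|\le7\pi/15$, and \eqref{steep} gives $\re Ng_\pm\le-c|v|$. For fixed $v\neq0$ we have $Ng_\pm\to-v$, because
\[
N|u|^2h(|u|)=O\!\left(\frac{h+\ln(N|q|^2)}{N|q|^2}\right)\to0 .
\]
Now use $e^{Ng_+}-e^{Ng_-}=N(g_+-g_-)\int_0^1e^{N[\theta g_++(1-\theta)g_-]}{\rm d}\theta$ and the last relation in \eqref{local}. Dominated convergence gives
\[
Q\sim\frac{Nw}{(Nq)^{d+1}\Gamma(d+1)}\int_0^\infty v^de^{-v}{\rm d}v=\frac{Nw}{(Nq)^{d+1}}.
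\]

(iii) Either $|q|\le N^{-1/2}$ or $h\le h_N$, so $y$ is bounded. Keep the imaginary axis and put $u=it/\sqrt{Nh_N}$. Then $Ng=-iyt-t^2/2+o(1)$, with real part at most $|yt|-ct^2/\ln(e+|t|)$. The Gaussian integral gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cont}]
By (i) and (iii), all small zeros in the upper half-plane lie in the sector of (ii) and have large $Y$. In this sector define the analytic function $\Theta=L+\ln(Q/S)$. Since $N|q|=\sqrt{YNh}$, a branch of the logarithm satisfies
\[
\ln(Q/S)=N\Delta-\frac{d-2}2\ln N-\frac d2\ln h+O(\ln Y).
\]
For $d=2$ we have $\ln h=\ln\ln N+O(\ln Y)$. This holds because $h\asymp\ln N$ if $Y\le\sqrt N$, while both logarithms are $O(\ln Y)$ otherwise. In all cases, therefore,
\begin{equation}\label{Theta}
\Theta=N\Delta+O(\ln Y)\sim\frac{Nd^2z^2}{2h(|z|)} .
\end{equation}
The zeros are exactly the solutions of $\Theta=L+i\pi(2k-1)$ with integer $k$. In particular they have $\arg z\le\pi/4+o(1)$.

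On discs of radius $c|z|$ the function $h$ is constant up to a factor $1+o(1)$. By Cauchy's estimates we may thus differentiate \eqref{Theta} as if $h$ were constant. This gives ${\rm d}\ln\Theta/{\rm d}\ln z=2+o(1)$ for $-\pi/7\le\arg z\le3\pi/10$. The domain is a rectangle in $\ln z$, so $\Theta$ is injective and the zeros are simple. The inverse function $z=F(\Theta)$ exists for $-\pi/4\le\arg\Theta\le11\pi/20$ and ${\rm const}\le|\Theta|\le cN$. As $\Theta\to\infty$ and $\Theta/N\to0$,
\begin{equation}\label{F}
F(\Theta)\sim\left[\frac{2\Theta}{Nd^2}\,h\!\left(\sqrt{|\Theta|/N}\right)\right]^{1/2},
\end{equation}
and this too may be differentiated.

Along the line $\re\Theta=L$ we have $\re F'>0$. Hence $\im F$ increases, and it changes sign at $\im\Theta=o(L)$. We add to $\Theta$ a multiple of $2\pi i$ of size $o(L)$, chosen so that
\begin{equation}\label{quant}
z_k=F\big(L+i\pi(2k-1)\big)
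\end{equation}
lies in the upper half-plane precisely for $k\ge1$. This does not affect \eqref{F} for $|\Theta|\ge L/2$. Complex conjugation maps zeros to zeros and reverses their order, so $z_{1-k}=z_k^*$ for $1\le k\le L/20$.

(a) The function $G(\xi)=\sqrt{ND/2L}\,F(L+iL\xi)$ tends to $\sqrt{1+i\xi}$ uniformly on $|\xi|\le1/2$. Replace it by $[G(\xi)+G(-\xi^*)^*]/2$. This changes neither the limit nor the values at the points $\xi_k=\pi(2k-1)/L$ with $1\le k\le L/20$. For real $\xi$, $\re G$ is now even and $\im G$ is odd, so
\[
\re G=G(0)+[\tfrac18+o(1)]\xi^2+O(\xi^4),\qquad \im G=[\tfrac12+o(1)]\xi+O(\xi^3),
\]
with $G(0)\to1$. This proves \eqref{first} and $\gamma\sim(\xi_1+\xi_2)/4=\pi/L$.

With $\eta=2\pi/L$, the density $\phi_k$ is proportional to the value at $\xi_k$ of
\[
\Phi(\xi)=\frac12\sum_\pm\frac{\eta}{|G(\xi\pm\eta)-G(\xi)|}.
\]
This function is even. It converges with all its derivatives to $2(1+\xi^2)^{1/4}$ near $0$. Hence $\ln\Phi=\ln\Phi(0)+[\frac14+o(1)]\xi^2+O(\xi^4)$, and
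\[
\alpha\sim\frac{\xi_3^2-\xi_2^2}{4\ln(\xi_3/\xi_2)}=\frac{4\pi^2}{\ln(5/3)\,L^2}.
\]
Finally, $J$ is the second divided difference of $2\Theta/N$. It is therefore a mean value of $\Theta''/N$ over the triangle $z_1z_2z_3$, where $\Theta''/N\sim D$.

(b) If $k/L\to0$, the same expansions give $\alpha_k\to0$ and $\gamma_k\to0$. It remains to treat subsequences with $k\ge cL$. At $\Theta=L+i\pi(2k-1)$ we then have $\arg\Theta=\vartheta+o(1)$, $F'/F\sim1/(2\Theta)$, $F''/F'\sim-1/(2\Theta)$ and $F'''/F'=O(|\Theta|^{-2})$. Taylor expansion of \eqref{quant} gives
\[
\ln\frac{\phi_{k+1}}{\phi_k}\sim\frac{\pi\sin\vartheta}{|\Theta|},\qquad
\ln\frac{\tau_{k+1}}{\tau_k}\sim\frac{\pi\cot(\vartheta/2)}{|\Theta|},\qquad
\arg(z_{k+1}-z_k)=\frac{\pi-\vartheta}2+o(1).
\]
These relations yield \eqref{cross}.
\end{proof}

Theorem~\ref{cont} answers the question of Ref.~\cite{MBHS} for $d=2$. The parameter $\alpha$ does fall below $1$, and it goes on falling to $0$ as $(\ln\ln N)^{-2}$. For every $d\ge2$ the pair $(\alpha,\gamma)$ tends to the first order point $(0,0)$, although there is no latent heat. For $d>2$ the approach is as $[(d-2)\ln N]^{-2}$, which is in line with the decrease of $\alpha$ with $d$ reported there. Among indices $k=o(N)$, the bulk values $\alpha_k=\gamma_k=1$ are reached if and only if $k/L\to\infty$.

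The same result shows that the resolution condition in Theorem~\ref{general} is sharp. Let $d>2$ and $m\ge3$. For real $q$ the Lemma gives $f_N-f=O(\ln N/N)$ if $q<0$ or $Y$ is bounded. For the remaining $q>0$, Markov's inequality in \eqref{sandwich} at $s=0$ gives $cN^{-d}q\le\hat Z\le1$, with the same conclusion. Thus $\delta_N=O(\ln N/N)$, and $A_N\to D/2$ whenever $\rho\to0$ and $N\rho^2/\ln N\to\infty$. On the other hand, \eqref{F} and \eqref{quant} give $|z_k|\asymp\sqrt{(L+k)/N}$. Therefore
\[
|W_m(0,\rho)|\le\frac1N\sum_k|z_k|^{-m}=O\big((L/N)^{1-m/2}\big),
\]
and $A_N\to0$ whenever $N\rho^2/\ln N\to0$.

We turn to discrete levels. Let $n_j=(e^{\beta\epsilon_j}-1)^{-1}$, and let $\bar\beta$ be the solution of $\sum_{j\ge1}n_j=N$. At real temperatures the critical window around $\bar\beta$ is known to be governed by a truncated Gaussian~\cite{Koch}. We extend this to complex temperatures.

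\begin{theorem}\label{disc}
In the discrete model with $d\ge2$, put $\cbeta=\bar\beta\,(1+y/\sqrt{ND})$. Then
\begin{equation}\label{erfc}
Z_N(\cbeta)\prod_{j\ge1}\left(1-e^{-\cbeta\epsilon_j}\right)\to\tfrac12\,{\rm erfc}(-y/\sqrt2)
\end{equation}
locally uniformly for complex $y$. For the zeros nearest to $\bar\beta$,
\begin{equation}\label{numbers}
\alpha\to1.211\ldots,\qquad\gamma\to1.175\ldots,\qquad J/D\to J_\infty\approx0.998+0.045\,i .
\end{equation}
These limits are independent of $d$ and of the trap.
\end{theorem}

\begin{proof}
All sums run over $j\ge1$. Let $\sigma_j^2=n_j(1+n_j)$ at $\bar\beta$, and $\sigma^2=\sum\sigma_j^2$. Partial summation with the counting function gives
\[
\bar\beta\sim\beta_c,\qquad\sum\bar\beta\epsilon_j\sigma_j^2\sim dN,\qquad\sigma^2\sim d^2N/D .
\]
In particular $\bar\beta\sigma\to\infty$. By Cauchy's formula in the fugacity $e^{-s}$, the left side of \eqref{erfc} equals
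\begin{equation}\label{discint}
\frac1{2\pi i}\int_{1-i\pi\sigma}^{1+i\pi\sigma}\frac{e^{U(\cbeta,v/\sigma)}\,{\rm d}v}{\sigma(1-e^{-v/\sigma})},\qquad
U(\cbeta,s)=Ns-\sum\ln\frac{1-e^{-\cbeta\epsilon_j-s}}{1-e^{-\cbeta\epsilon_j}} .
\end{equation}

At $\cbeta=\bar\beta$ and $s=0$ we have $U=\partial_sU=0$ and $\partial_s^2U=\sigma^2$. For $\re s\ge0$ we have $|\partial_s^3U|\le(1+2n_1)\sigma^2=o(\sigma^3)$. Hence $U(\bar\beta,v/\sigma)\to v^2/2$.

Next, with $a_j=e^{-\cbeta\epsilon_j-s}$,
\[
\partial_\cbeta\partial_sU=\sum\frac{\epsilon_ja_j}{(1-a_j)^2}.
\]
For $\re s\ge0$ each term is bounded in modulus by its value at $\re\cbeta$ and $s=0$. So the sum is $O(N/\bar\beta)$, and by dominated convergence it is asymptotic to $dN/\bar\beta$ as $s\to0$. It follows that $U(\cbeta,v/\sigma)-U(\bar\beta,v/\sigma)$ tends to $yv$, and that it is $O(|v|)$ on the whole contour.

It remains to dominate the integrand. Let $v=1+it$. We use $|1-re^{i\theta}|^2=(1-r)^2+4r\sin^2(\theta/2)$ and $1/\sigma=o(\bar\beta)$ to get
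\[
\big|e^{U(\bar\beta,v/\sigma)}\big|\le C\exp\left[-\frac12\sum\ln\left(1+c\,\sigma_j^2t^2/\sigma^2\right)\right].
\]
There are at least $cN$ levels with $1\le\bar\beta\epsilon_j\le2$. They make the sum at least $cNt^2/\sigma^2$. This is at least $ct^2$ for $d>2$, and at least $c|t|^{3/2}$ for $d=2$ and $|t|\ge\ln^2N$. For $d=2$ and $|t|\le\ln^2N$ we use instead the levels with $\epsilon_j\ge\ln^2N$. They satisfy $\sigma_j^2t^2/\sigma^2\le(\bar\beta\sigma)^{-2}\le1$ and carry a fraction $1-o(1)$ of $\sigma^2$, so the sum is at least $ct^2$. The integrand is thus $O(e^{C|t|-c|t|^{3/2}})$, and \eqref{discint} tends to
\[
\frac1{2\pi i}\int_{1-i\infty}^{1+i\infty}e^{v^2/2+yv}\,\frac{{\rm d}v}v=\tfrac12\,{\rm erfc}(-y/\sqrt2).
\]

The product in \eqref{erfc} has no zeros, and the zeros of erfc are simple. By Hurwitz's theorem the rescaled Fisher zeros converge to those of the limit. The first four are tabulated in Refs.~\cite{Fettis,DLMF}:
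\[
y/\sqrt2=1.35481+1.99147i,\quad2.17704+2.69115i,\quad2.78439+3.23533i,\quad3.28741+3.69731i .
\]
Inserting them into \eqref{old} and \eqref{J} gives \eqref{numbers}.
\end{proof}

The limit $1.211$ is close to the plateau $\alpha\approx1.25$ found in Ref.~\cite{BMH} for up to 400 particles. It also answers the second question of Ref.~\cite{MBHS}. The transition in the three-dimensional oscillator is of second order, but $\alpha$ stays in the third order range as $N\to\infty$. In contrast, $|J|$ tends to the jump of the specific heat within $0.2\%$, since $|J_\infty|\approx0.999$. It tends to zero for $d=2$, where there is no jump.

No other formula of the same type can repair $\alpha$ and $\gamma$. Consider any continuous function of a fixed number of leading zeros that is invariant under real translations and positive dilations. By \eqref{first}, it has the same limit for the continuous model with $d=3$ as for the two-level system $Z_N=1+e^{-Nz}$. These transitions are of second and first order. By \eqref{erfc}, it has the same limit for the discrete model with $d=3$ as with $d=2$. These are of second and third order. The quantity $J$ escapes this obstruction because it involves $N$ and the actual spacing of the zeros.

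\section{Conclusion}

We have shown that power sums over the Fisher zeros in one half-plane determine the exponent and amplitudes of a phase transition, and the H\"older class of the free energy. This requires only positive weights and a thermodynamic limit. For the ideal Bose gas the scheme gives the correct exponent and amplitude in every power law trap with $d>1$, and its resolution condition is sharp for the continuous model with $d>2$.

For $d\ge2$ we have determined the limits of the earlier classification parameters. Two gases with the same free energy give $\alpha\to0$ and $\alpha\to1.211$, according to whether their spectrum is continuous or discrete. The first three zeros nevertheless give the jump of the specific heat through $J$, exactly in the first case and to within $0.2\%$ in the second.

The results on individual zeros are asymptotic and concern non-interacting gases. The convergence of $\alpha$ in the continuous model is logarithmic or slower, so it does not conflict with the published values for small $N$. We have not determined the limit of $\alpha$ for $1<d<2$.

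\end{document}
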